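\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{thrmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{exmple}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\numberwithin{equation}{section}

\begin{document}

\title{Differences of volumes and of Hilbert functions of $\mathbb R$-divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $X$ is a normal proper variety of dimension $n\geq1$ over a field $K$, and divisors are Weil divisors. For an $\R$-divisor $D$, let $H^0(D)\subset K(X)$ be the space of sections of $\cO_X(\lfloor D\rfloor)$ and $h^0(D)$ its dimension. The \emph{Hilbert function} $m\mapsto h^0(mD)$ is defined for real $m>0$. Its growth is measured by
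$$
\vol(D)=\lim_{m\to\infty}\frac{h^0(mD)}{m^n/n!},
$$
and $D$ is \emph{big} if $\vol(D)>0$. Adding an effective $\R$-divisor $E$ produces two nonnegative differences,
$$
h^0(mD+mE)-h^0(mD)\qquad\text{and}\qquad \vol(D+E)-\vol(D).
$$
For $D$ big and $K$ perfect, Fulger, Koll\'ar and Lehmann proved that if the second difference vanishes then the first vanishes for every $m>0$, and likewise for $D-E$ \cite[Thms.~A and B]{FKL}. We show that the two differences are nearly proportional, uniformly in $E$, and that the vanishing statements need no bigness.

\begin{thrma}
Let $D$ be a big $\R$-divisor on a normal proper variety $X$ over any field. There is a constant $c>0$, depending only on $X$ and $D$, with the following property. Let $m>c$ be real, let $E$ be an effective $\R$-divisor such that $mE$ is a $\Z$-divisor, and set $\delta=\vol(D+E)-\vol(D)$. Then
$$
\frac{(m-c)^n}{n!}\,\delta\ \leq\ h^0(mD+mE)-h^0(mD)\ \leq\ \frac{(m+c)^n}{n!}\,\delta .
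$$
The upper bound holds for every $m>0$ such that either $mE$ or $mD$ is a $\Z$-divisor.
\end{thrma}

The error is proportional to $\delta$, and $E$ may vary with $m$. For instance, $mE$ can be a single prime divisor, or it can be arbitrarily large compared to $mD$.

Theorem A has no exact analogue for subtracting $E$, or for divisors that are not big; see Examples \ref{ex:blowup} and \ref{ex:fibre}. There is nevertheless an explicit upper bound in these cases. Assume only that $h^0(mD)\neq0$ for some real $m>0$. By Lemma \ref{lem:growth} there is a unique integer $\kappa=\kappa(D)\geq0$ such that the \emph{Iitaka volume}
$$
\vol_\kappa(D)=\limsup_{m\to\infty}\frac{h^0(mD)}{m^\kappa/\kappa!}\qquad(m\in\R)
$$
is finite and positive. We use the same formula to define $\vol_\kappa$ of any $\R$-divisor. Let $|D|_\R$ be the set of effective $\Delta\sim_\R D$. For $K$ algebraically closed, set
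$$
\tau(D)=\sup\bigl\{\mult_x\Delta\ :\ \Delta\in|D|_\R,\ x\in X\text{ a smooth closed point}\bigr\}.
$$
This is finite by Lemma \ref{lem:dense}. Finally, let $\theta(B)\in(0,1]$ be the minimum of $1-\{b\}$ over the coefficients $b$ of an $\R$-divisor $B$, where $\{b\}$ is the fractional part. Thus $\theta(B)=1$ for $\Z$-divisors.

\begin{thrmb}
Let $X$ be a normal proper variety over an algebraically closed field, $D$ an $\R$-divisor with $\kappa=\kappa(D)\geq0$, and $E$ an effective $\R$-divisor. For every real $m>0$,
$$
h^0(mD)-h^0(mD-mE)\ \leq\ \Bigl(1+\frac{m\,\tau(D)}{\theta(mD-mE)}\Bigr)^{\kappa}\cdot
\frac{\vol_\kappa(D)-\vol_\kappa(D-E)}{\vol_\kappa(D)} .
$$
\end{thrmb}

The part of the proof that works over every field gives the following.

\begin{corc}
Let $X$ be a normal proper variety over any field, $D$ an $\R$-divisor with $\kappa=\kappa(D)\geq0$, and $E$ an effective $\R$-divisor.
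\begin{enumerate}[(1)]
\item The following are equivalent.
\begin{enumerate}[i)]
\item $\vol_\kappa(D-E)=\vol_\kappa(D)$.
\item $E\leq\Delta$ for every $\Delta\in|D|_\R$.
\item $h^0(mD'-mE)=h^0(mD')$ whenever $D'\sim_\R D$ and $m>0$.
\end{enumerate}
\item The following are equivalent.
\begin{enumerate}[i)]
\item $\vol_\kappa(D+E)=\vol_\kappa(D)$.
\item Every $\Delta\sim_\R D$ that is effective away from $\Supp E$ is effective.
\item $h^0(mD'+rE)=h^0(mD')$ whenever $D'\sim_\R D$ and $m,r>0$.
\end{enumerate}
\end{enumerate}
\end{corc}

For big $D$, the two conditions ii) amount to the conditions $E\leq N_\sigma(D)$ and $\Supp E\subset{\bf B}_+^{\rm div}(D)$ of \cite{FKL}.

The constant $c$ in Theorem A cannot depend on $n$ alone (Example \ref{ex:hirz}). For nef Cartier divisors, however, there are universal upper bounds.

\begin{thrmd}
Let $D$ be a nef and big Cartier divisor on a normal proper variety $X$ over any field, $E$ an effective $\R$-divisor, and $\delta=\vol(D+E)-\vol(D)$. Let $m\geq1$ be an integer.
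\begin{enumerate}[i)]
\item We have
$$
h^0(D+E)-h^0(D)\ \leq\ \vol(D+E)-\vol(D),
$$
and hence $h^0(mD+mE)-h^0(mD)\leq m^n\delta$.
\item If $D$ is base point free, then $h^0(mD+mE)-h^0(mD)\leq\frac{(m+n)^n}{n!}\,\delta$.
\item If $D$ and $D+E$ are both Cartier and base point free, then
$$
h^0(mD+mE)-h^0(mD)\ \leq\ \binom{m+n-1}{n}\,\delta .
$$
\end{enumerate}
The first inequality in {\rm i)} is sharp for every $n$, and {\rm iii)} is sharp for every $n$ and $m$.
\end{thrmd}

Part i) says that Fujita's $\Delta$-genus $n+\vol(D)-h^0(D)$ cannot drop when an effective divisor is added to $D$. We do not know whether iii) holds with ``nef'' in place of ``base point free''.

The theorems of \cite{FKL} arose from numerical criteria in moduli theory; see \cite{Kol}. For big divisors on projective varieties, Cutkosky removed the assumption that $K$ is perfect \cite[Prop.~3.1]{Cut21}. The closest quantitative statement known to us is due to Xia \cite{Xia}. Improving results of Su and Vu, he bounds the loss of volume in a big class on a K\"ahler manifold from below by the $n$th power of the change in one divisorial multiplicity. Both papers use Okounkov bodies. The proof of Theorem B for a single section is an algebraic form of this convexity argument; the additional point is that the contributions of all the lost sections add up. Yuan and Zhang \cite{YZ} bound $h^0(mD)$ itself by $m^n\vol(D)/n!$ plus an explicit error of order $m^{n-1}$. An error of that kind does not shrink with $\delta$.

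For torus invariant divisors, Theorem D.iii) follows from Stanley's monotonicity theorem \cite{Sta}. The local counterpart of Theorem D.i), for integrally closed ideals, is due to Ma, Quy and Smirnov \cite{MQS1,MQS2}. We adapt their argument, which combines Watanabe's chains of ideals with the integrality of multiplicities. Theorem A rests on comparing Frobenius push-forwards with sums of line bundles, as in Hilbert--Kunz theory \cite{Mon}, with global generation obtained from regularity as in \cite{Kee}. Dinh and H\`a \cite{DH} have recently used Frobenius and reduction modulo $p$ to bound volumes on blow-ups of $\mathbb P^n$ by nearby values of $h^0$.

Section \ref{s:proofs} contains the proofs of the theorems and the examples. The supporting results on real multiples of divisors, on the Frobenius comparison, and on integral closures are in Sections \ref{s:weil}, \ref{s:frob} and \ref{s:local}.

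\section{Proofs of the theorems}\label{s:proofs}

We use the following properties of the volume, valid over any field \cite[Cor.~3.4 and Thm.~3.5]{FKL}. It exists as a limit, is homogeneous of degree $n$, and depends only on the $\R$-linear equivalence class. If $H$ is Cartier, then $\vol(B+tH)$ is continuous in $t$. If $D$ is big and $H$ is any divisor, then $|D-aH|_\R\neq\emptyset$ for some $a>0$ (Kodaira's lemma).

\begin{rmk}\label{rmk:reduce}
Call $X$ \emph{prepared} if it is projective and, in characteristic $0$, if moreover $K$ is algebraically closed and $X$ is smooth. It is enough to prove Theorems A and D.ii) for prepared $X$.

Indeed, in characteristic $0$ the base change $X_{\bar K}$ is a disjoint union of conjugate normal varieties, and $h^0$ and $\vol$ are sums over the components. So we may take $K=\bar K$ in that case. Next choose a birational morphism $Y\to X$ with $Y$ normal and prepared. Fix a lift $D_Y$ of $D$ with $H^0(uD_Y)=H^0(uD)$ for all $u>0$, using Lemma \ref{lem:lift}, or the pull-back if $D$ is Cartier. Given $E$ and $m$, let $E_Y$ be the birational transform of $E$ plus $j/m$ times the sum of the exceptional divisors. For a large integer $j$, Lemma \ref{lem:lift} gives $H^0(u(D_Y+E_Y))=H^0(u(D+E))$ for all $u>0$. If $mE$ is a $\Z$-divisor, so is $mE_Y$.
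\end{rmk}

For a prime divisor $\Gamma$ and an $\R$-divisor $B$, write
$$
\partial_\Gamma h^0(B)=h^0(B+\Gamma)-h^0(B),\qquad
\partial_\Gamma\vol(B)=\vol(B+\Gamma)-\vol(B).
$$
The next result, proved in Section \ref{s:frob}, compares the two without any positivity assumption on $L$.

\begin{prop}\label{prop:frob}
Let $X$ be prepared, $H$ a big and base point free Cartier divisor, $L$ a $\Z$-divisor, and $\Gamma$ a prime divisor.
\begin{enumerate}[i)]
\item If $H^{n-1}\cdot\Gamma>0$, then $n!\,\partial_\Gamma h^0(L)\leq\partial_\Gamma\vol(L+nH)$.
\item Suppose that $H$ is ample and that $\cO_X(b_0H-K_X)$ is globally generated for an integer $b_0\geq0$. Set $b=b_0+n+1$. Then $\partial_\Gamma\vol(L)\leq n!\,\partial_\Gamma h^0(L+bH)$.
\end{enumerate}
\end{prop}

We say that an $\R$-divisor $P$ is \emph{free along $\Gamma$} if some member of $|P|_\R$ does not contain $\Gamma$ in its support. These divisors form a convex cone, which contains every $\Z$-divisor $P$ such that $\cO_X(P)$ is globally generated.

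\begin{lem}\label{lem:mono}
If $P$ is free along $\Gamma$, then $\partial_\Gamma\vol(B)\leq\partial_\Gamma\vol(B+P)$ for every $\R$-divisor $B$.
\end{lem}

\begin{proof}
We may assume that $P\geq0$ and $\Gamma\not\subset\Supp P$. Then $H^0(u(B+\Gamma))$ and $H^0(u(B+P))$ are subspaces of $H^0(u(B+P+\Gamma))$ whose intersection is $H^0(uB)$. Count dimensions and let $u\to\infty$.
\end{proof}

\subsection*{Proof of Theorem A}
If $mD$ is a $\Z$-divisor, then replacing $E$ by $\lfloor mE\rfloor/m$ does not change $h^0(mD+mE)$ and does not increase $\delta$. So we only need to treat the case when $mE$ is a $\Z$-divisor. We may assume that $X$ is prepared. Fix a very ample $H$ and an integer $b$ as in Proposition \ref{prop:frob}.ii).

Call a prime divisor $\Gamma$ \emph{good} if $D-aH$ is free along $\Gamma$ for some $a>0$, and \emph{bad} otherwise. If one value of $a$ works, so does every smaller one. By Kodaira's lemma there are $a_0>0$ and $C\in|D-a_0H|_\R$, and $a_0$ works for all $\Gamma\not\subset\Supp C$. Hence there is a single $a>0$ that works for all good $\Gamma$.

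\smallskip
\emph{Step 1: bad divisors.} We claim that if $F_0\geq0$ has only bad components, then
\begin{equation}\label{eq:bad}
H^0(uD+F_0)=H^0(uD)\quad\text{and}\quad\vol(uD+F_0)=\vol(uD)\qquad\text{for all }u>0.
\end{equation}
Let $0\neq f\in H^0(uD+F_0)$ and suppose that $\Delta=D+\frac1u\dv f$ is not effective. Let $t\in[0,1)$ be maximal such that $C_t=(1-t)C+t\Delta$ is effective. Then some prime divisor $\Gamma$ has coefficient $0$ in $C_t$ and negative coefficient in $\Delta$. Since $C_t\sim_\R D-(1-t)a_0H$, this $\Gamma$ is good. But it is a component of $F_0$, a contradiction. This proves the first equality, and the second follows by applying it to multiples.

\smallskip
\emph{Step 2: the constant.} Let $D_1,\dots,D_s$ be the components of $D$. Choose an integer $b'>0$ such that all the sheaves $\cO_X(b'H\pm D_i)$ are globally generated, and set
$$
c=(b+sb')/a .
$$
For any real $m$ we have $\{mD\}=\sum u_iD_i$ with $0\leq u_i<1$, and
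$$
cD-bH\pm\{mD\}=c(D-aH)+\textstyle\sum_i u_i(b'H\pm D_i)+\sum_i(1-u_i)b'H .
$$
Thus $cD-bH\pm\{mD\}$ is free along every good divisor. So is $cD-nH+\{mD\}$, because $b\geq n$.

\smallskip
\emph{Step 3: good divisors.} Let $\Gamma$ be good, let $F'$ be any $\Z$-divisor, and put $L=\lfloor mD\rfloor+F'$. Then
\begin{align*}
L-bH&=\bigl((m-c)D+F'\bigr)+\bigl(cD-bH-\{mD\}\bigr),\\
(m+c)D+F'&=\bigl(L+nH\bigr)+\bigl(cD-nH+\{mD\}\bigr).
\end{align*}
Proposition \ref{prop:frob} gives $\partial_\Gamma\vol(L-bH)\leq n!\,\partial_\Gamma h^0(L)\leq\partial_\Gamma\vol(L+nH)$. By Step 2 and Lemma \ref{lem:mono},
\begin{equation}\label{eq:step}
\partial_\Gamma\vol\bigl((m-c)D+F'\bigr)\leq n!\,\partial_\Gamma h^0(mD+F')\leq\partial_\Gamma\vol\bigl((m+c)D+F'\bigr).
\end{equation}

Let $F_0$ be the part of $mE$ supported on bad divisors. Pass from $F'=F_0$ to $F'=mE$ by adding one good prime divisor at a time, and sum the inequalities \eqref{eq:step}. Using \eqref{eq:bad} for the initial terms, we get
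$$
n!\bigl(h^0(mD+mE)-h^0(mD)\bigr)\leq\vol\bigl((m+c)D+mE\bigr)-\vol\bigl((m+c)D\bigr)
$$
for all $m>0$, and
$$
n!\bigl(h^0(mD+mE)-h^0(mD)\bigr)\geq\vol\bigl((m-c)D+mE\bigr)-\vol\bigl((m-c)D\bigr)
$$
for $m>c$. Since $(m-c)E\leq mE\leq(m+c)E$, the first right hand side is at most $(m+c)^n\delta$ and the second is at least $(m-c)^n\delta$.
\qed

\subsection*{Proof of Theorem B}
Put $L=mD$, $L'=mD-mE$, $\tau=\tau(L)=m\tau(D)$, $\theta=\theta(L')$ and $N=h^0(L)-h^0(L')$. We may assume that $N>0$. Since $\vol_\kappa$ is homogeneous, we have to show that
\begin{equation}\label{eq:B}
\vol_\kappa(L)-\vol_\kappa(L')\ \geq\ N\Bigl(\frac{\theta}{\tau+\theta}\Bigr)^\kappa\vol_\kappa(L).
\end{equation}

\smallskip
\emph{Step 1: a triangular basis.} Let $U_1$ be a complement of $H^0(L')$ in $H^0(L)$. Given a nonzero subspace $U_i\subset U_1$, choose a prime divisor $\Gamma_i$ that has negative coefficient in $\dv f+L'$ for some nonzero $f\in U_i$. Let $f_i\in U_i$ have minimal order along $\Gamma_i$. Choose a closed point $x_i\in\Gamma_i$ that is smooth on $X$ and on $\Gamma_i$, that lies on no other component of $L$, $L'$ or $\dv f_i$, and at which all the functions in $f_i^{-1}U_i$ are regular. Let
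$$
U_{i+1}=\{f\in U_i:(f/f_i)(x_i)=0\}.
$$
This is a hyperplane in $U_i$, so we obtain $f_1,\dots,f_N$ and $x_1,\dots,x_N$.

Let $b_i\geq0$ be the coefficient of $\Gamma_i$ in $\dv f_i+L$. Its coefficient in $\dv f_i+L'$ is negative, hence at most $-\theta$. Therefore
\begin{equation}\label{eq:tri}
\begin{gathered}
\mult_{x_i}(\dv f_i+L)=b_i,\qquad \mult_{x_i}(L-L')\geq b_i+\theta,\\
\mult_{x_i}(\dv f_j+L)\geq b_i+1\geq b_i+\theta\quad\text{for }j>i.
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: a direct sum.} Let $u=a+s$, where $a$ is a positive integer and $s>0$ is a real number with $s\tau<a\theta$. We claim that the sum
$$
H^0(uL')+f_1^aH^0(sL)+\dots+f_N^aH^0(sL)\ \subset\ H^0(uL)
$$
is direct. For $0\neq g\in H^0(uL)$ put $w_i(g)=\mult_{x_i}(\dv g+uL)$. Up to an additive constant, this is the valuation given by the order of vanishing at $x_i$. By \eqref{eq:tri}, the nonzero elements of $f_i^aH^0(sL)$ satisfy
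$$
w_i\leq ab_i+s\tau<a(b_i+\theta).
$$
The nonzero elements of $H^0(uL')$, and those of $f_j^aH^0(sL)$ for $j>i$, satisfy $w_i\geq a(b_i+\theta)$. In a nontrivial relation, take the least $i$ for which the term in $f_i^aH^0(sL)$ is nonzero. That term has smaller $w_i$ than all the others, which is impossible. Hence
\begin{equation}\label{eq:count}
h^0(uL)\geq h^0(uL')+N\,h^0(sL).
\end{equation}

\smallskip
\emph{Step 3: the limit.} Let $G\subset\R$ be the group attached to $L$ in Lemma \ref{lem:growth}. It contains $1$, since $h^0(L)>0$. Fix $0<t<\theta/(\tau+\theta)$. For large $u\in G$, choose $s\in u+\Z$ with $tu-1<s\leq tu$. Then $s\in G$, and \eqref{eq:count} applies. Divide it by $u^\kappa/\kappa!$ and let $u\to\infty$ in $G$. As $h^0(uL')=0$ for $u\notin G$, Lemma \ref{lem:growth} gives
$$
\vol_\kappa(L)\geq\vol_\kappa(L')+Nt^\kappa\vol_\kappa(L).
$$
Letting $t\to\theta/(\tau+\theta)$ proves \eqref{eq:B}.
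\qed

\subsection*{Proof of Corollary C}
In both parts, ii) implies iii) and iii) implies i) directly from the definitions.

Assume (1).i), and keep the notation $L,L',\theta$ of the previous proof. Suppose that there is an $f_1\in H^0(L)\setminus H^0(L')$. Let $x_1$ be the generic point of a prime divisor $\Gamma_1$ with negative coefficient in $\dv f_1+L'$. Let $\tau$ bound the coefficient of $\Gamma_1$ in the members of $|L|_\R$ (Lemma \ref{lem:dense}). Then \eqref{eq:tri} holds for the single section $f_1$, and Steps 2 and 3 apply over any field with $N=1$. They give $\vol_\kappa(L')<\vol_\kappa(L)$, a contradiction. Thus $E\leq D+\frac1m\dv f$ for all $m>0$ and all $0\neq f\in H^0(mD)$. Now (1).ii) follows from Lemma \ref{lem:dense}.

Assume (2).i). Then $\kappa(D+E)=\kappa$, and (1) applied to $D+E$ shows that every $\Delta'\sim_\R D$ with $\Delta'\geq-E$ is effective. Let $\Delta\sim_\R D$ be effective away from $\Supp E$, and pick $\Delta_0\in|D|_\R$. The set of $t\in[0,1]$ with $(1-t)\Delta_0+t\Delta\geq0$ is closed and contains $0$. It is also open, since for nearby values of $t$ the divisor is at least $-E$. So it contains $1$, which proves (2).ii).
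\qed

\subsection*{Proof of Theorem D}
Set $V_0=H^0(D)$. For a finite dimensional $K$-subspace $V$ with $V_0\subset V\subset K(X)$, define a Cartier divisor $M_V$ on a sufficiently high normal projective model $\pi:Y\to X$ by
$$
\cO_Y(M_V)=\cO_Y(\pi^*D)+V\cdot\cO_Y .
$$
We pass to higher models without changing notation. The divisor $B=M_V-\pi^*D$ is effective. The sections in $V_0$ vanish on $B$, while $V$ generates $\cO_Y(M_V)$ at every point of $B$. So we have a morphism $\varphi:B\to\mathbb P(V)$. On a curve in $B$ the degree of $M_V$ is nonnegative by global generation, and on any other curve it is at least the degree of $\pi^*D$. Thus $M_V$ is nef and big.

Suppose that $V\neq V_0$. Then $B\neq0$, since $V\subset H^0(M_V)$. Choose a subspace $W$ with $V_0\subset W\subset V$, maximal subject to the condition that the sections in $W$ have a common zero on $B$. Then $W\neq V$. Let $\Lambda\subset\mathbb P(V)$ be the linear subspace cut out by $W$, and put $\Sigma=\Lambda\cap\varphi(B)\neq\emptyset$. By maximality, no element of $V\setminus W$ vanishes at a point of $\Sigma$. Hence $\Sigma$ is finite, and evaluation at any $z\in\Sigma$ is injective on $V/W$. In particular $[K(z):K]\geq\dim V/W$.

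The divisor $B'=M_V-M_W$ is effective with support $\varphi^{-1}(\Sigma)$. As $V$ generates $\cO_Y(M_V)$ there, $V\not\subset H^0(M_W)$. Corollary C shows that
$$
(M_V^n)-(M_W^n)=\sum_{j=0}^{n-1}\bigl(M_V^j\cdot M_W^{n-1-j}\cdot B'\bigr)
$$
is positive. Each component of $B'$ is a proper variety over $K(z)$ for some $z\in\Sigma$. Its contribution to the sum is therefore a nonnegative integer multiple of $[K(z):K]$. It follows that
\begin{equation}\label{eq:chain}
(M_V^n)-(M_W^n)\geq\dim V/W .
\end{equation}

For i), start with $V=H^0(D+E)$ and repeat this construction until $V_0$ is reached. Summing \eqref{eq:chain} gives $h^0(D+E)-h^0(D)\leq(M_V^n)-(D^n)$. Since $\pi_*M_V\leq D+E$, we have $(M_V^n)\leq\vol(D+E)$, and the first inequality follows. Applying it to $mD$ and $mE$ gives the second.

For iii), we may replace $K$ by $K(t)$ and assume that $K$ is infinite. The same chain now runs from $\pi^*(D+E)$ to $\pi^*D$. Consider one of its steps $W\subset V$. Since $V_0$ generates $\cO_X(D)$, the space $V$ generates $\cO_Y(M_V)$ everywhere. Let $Y\xrightarrow{\rho}Z\to\mathbb P(V)$ be the Stein factorization of the resulting morphism. Then $Z$ is normal, $\rho$ is birational, and $\cO_Y(M_V)=\rho^*\cO_Z(1)$. The sections in $W$ generate $I\cdot\cO_Z(1)$, where $I$ is an ideal cosupported on the finite preimage of $\Sigma$, and $I\cO_Y=\cO_Y(-B')$. The usual formula for Samuel multiplicities as intersection numbers gives
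$$
(M_V^n)-(M_W^n)=-(-B')^n=\textstyle\sum_{z}[K(z):K]\,e(I_z),
$$
where $z$ runs through the cosupport of $I$. The integral closure $\overline{I^m}$ is contained in $\rho_*\cO_Y(-mB')$. By Lemma \ref{lem:local},
$$
h^0(mM_V)-h^0(mM_W)\leq h^0\bigl(\cO_Z/\overline{I^m}\bigr)\leq\binom{m+n-1}{n}\bigl((M_V^n)-(M_W^n)\bigr).
$$
Summing along the chain proves iii).

For ii), assume that $X$ is prepared, and let $F=\lfloor mE\rfloor$. Let $F_0$ be the part of $F$ supported on the prime divisors $\Gamma$ with $D^{n-1}\cdot\Gamma=0$. These are exceptional for the birational contraction defined by $D$. So adding $F_0$ to a positive integral multiple of $D$ changes neither $h^0$ nor $\vol$. Add the remaining components of $F$ one at a time and apply Proposition \ref{prop:frob}.i) with $H=D$. The result is
$$
n!\bigl(h^0(mD+F)-h^0(mD)\bigr)\leq\vol\bigl((m+n)D+F\bigr)-\vol\bigl((m+n)D\bigr)\leq(m+n)^n\delta .
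$$

For $n=1$, equality holds in i) and iii) when $D=E$ is a point of $\mathbb P^1$. For $n\geq2$, sharpness is shown by the next example.
\qed

\begin{exmple}\label{ex:blowup}
Let $X$ be the blow-up of $\mathbb P^n$ at a point, where $n\geq2$. Let $R$ be the exceptional divisor and $H$ the pull-back of a hyperplane.

For $D=2H-R$ and $E=R$ we have $\delta=1$ and $h^0(mD+mE)-h^0(mD)=\binom{m+n-1}{n}$ for every integer $m\geq1$.

For $0<t\leq1$ we have $h^0(H)-h^0(H-tR)=1$, $\theta(H-tR)=t$ and $\vol(H)-\vol(H-tR)=t^n$. So the power of $\theta$ in Theorem B cannot be improved.

For $D=H$ and $E=R/m$, with $m$ a positive integer, $h^0(mD)-h^0(mD-mE)=1$ and $\vol(D)-\vol(D-E)=m^{-n}$. So the upper bound in Theorem A fails for $D-E$ if $c$ is required to be independent of $E$.
\end{exmple}

\begin{exmple}\label{ex:hirz}
On the Hirzebruch surface $\mathbb F_e$ with $e\geq4$, let $S$ be the negative section and $F$ a fibre. For $a=1,2$ we have $h^0(S+aF)=a+1$ and $\vol(S+aF)=a^2/e$. With $D=S+F$ and $E=F$, the number of sections grows by $1$ and the volume by $3/e$. So Theorem D.i) needs nefness, and the constant $c$ in Theorem A is unbounded as $e\to\infty$.
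\end{exmple}

\begin{exmple}\label{ex:fibre}
Blow up a ruled surface over $\mathbb P^1$ twice to get a fibre of the form $A+B+2C$. The divisor $D=A+B+C$ has $\kappa(D)=1$. For an integer $m\geq1$ let $E=C/m$. Then $m\bigl(\vol_1(D+E)-\vol_1(D)\bigr)=\frac12$, whereas $h^0(mD+mE)-h^0(mD)$ is $0$ for even $m$ and $1$ for odd $m$. So neither inequality of Theorem A holds for divisors that are not big, with $\kappa$ in place of $n$.

Some integrality is also needed in Theorem A. If $D$ is a point of $\mathbb P^1$ and $E=tD$, then the difference $\lfloor m+mt\rfloor-\lfloor m\rfloor$ takes both values $0$ and $1$ with $m$ arbitrarily large and $m\delta=mt>0$ arbitrarily small.
\end{exmple}

\section{Real multiples of Weil divisors}\label{s:weil}

In this section $K$ is arbitrary and $D$ is an $\R$-divisor on $X$. The first lemma is a variant of \cite[Lem.~3.3]{FKL}.

\begin{lem}\label{lem:lift}
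Let $Y$ be a normal proper variety birational to $X$. Let $D_Y$ be an $\R$-divisor on $Y$ that has the same coefficient as $D$ along every prime divisor common to $X$ and $Y$, and sufficiently large coefficients along the finitely many other prime divisors of $Y$. Then $H^0(X,mD)\subset H^0(Y,mD_Y)$ for all real $m>0$. Equality holds if $Y\to X$ is a morphism.
\end{lem}

\begin{proof}
Let $v$ be the valuation of one of the other prime divisors of $Y$. On an affine open subset of $X$ meeting the centre of $v$, choose a regular function $g\neq0$ with $D\leq\dv g$. If $0\neq f\in H^0(mD)$, then $f^jg^{\lceil jm\rceil}$ is regular there for every integer $j\geq1$. Letting $j\to\infty$ gives $v(f)\geq-m\,v(g)$. So any coefficient at least $v(g)$ will do. If $Y\to X$ is a morphism, the reverse inclusion follows by pushing forward.
\end{proof}

We use the following theorem of Kaveh and Khovanskii \cite{KK}, extended to arbitrary fields by Cutkosky \cite{Cut14}. If $\bigoplus_jV_j$ is a graded linear series on a projective variety and $V_j\neq0$ for $j\gg0$, then for some integer $\kappa\geq0$ the sequence $j^{-\kappa}\dim V_j$ has a finite positive limit.

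\begin{lem}\label{lem:growth}
Assume that $S=\{m>0:h^0(mD)\neq0\}$ is nonempty, and let $G\subset\R$ be the group it generates. Then $G$ is either cyclic or equal to $\R$. For some integer $\kappa\geq0$, the ratio $h^0(mD)/m^\kappa$ has a finite positive limit as $m\to\infty$ in $G$.
\end{lem}

\begin{proof}
For every $a>0$, the algebra $\bigoplus_{j\geq0}H^0(jaD)$ is a graded linear series on a projective model $Y$. To see this, apply Lemma \ref{lem:lift} and bound $aD_Y$ from above by a Cartier divisor.

Suppose that some component of $D$, with coefficient $d\neq0$, does not occur in $\dv f+mD$ for any $m\in S$ and $0\neq f\in H^0(mD)$. Then $S\subset d^{-1}\Z$, so $G=a\Z$ for some $a>0$. The semigroup $S$ contains all large elements of $G$, and the quoted theorem applies.

Otherwise, by multiplying sections, we find $a\in S$ and $f\in H^0(aD)$ such that the support of $\Delta=\dv f+aD$ contains $\Supp D$. For all large integers $j$ and all $0\leq r<a$,
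$$
\dv(f^j)+(ja+r)D=j\Delta+rD\geq0 .
$$
So $S\supset[b,\infty)$ for some integer $b>0$, and $G=\R$. The quoted theorem gives the limit for integral $m$. The limit for real $m$ follows from
$$
h^0\bigl((\lfloor m\rfloor-b)D\bigr)\leq h^0(mD)\leq h^0\bigl((\lceil m\rceil+b)D\bigr).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:dense}
Assume that $\kappa(D)\geq0$.
\begin{enumerate}[i)]
\item Every $\Delta\in|D|_\R$ is a limit, within a finite dimensional space of divisors, of effective divisors of the form $D+\frac1m\dv f$ with $m>0$.
\item The coefficients of the members of $|D|_\R$ are bounded. If $K$ is algebraically closed, then $\tau(D)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an effective $\Delta_0=D+\frac1a\dv g$ with $a>0$, and write $a\Delta=a\Delta_0+\sum_{i=1}^r\lambda_i\dv h_i$. Let $\Pi\subset\R^r$ be the set of all $\lambda$ for which the right hand side is effective. It is a polyhedron, defined by inequalities with integral linear parts. Those inequalities that are equalities on all of $\Pi$ are homogeneous, since $0\in\Pi$. So the affine hull of $\Pi$ is a rational subspace, and rational points are dense in $\Pi$. A rational point $(l_1/j,\dots,l_r/j)$ gives the divisor $D+\frac1{aj}\dv\bigl(g^j\prod h_i^{l_i}\bigr)$. This proves i).

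For ii) it is now enough to consider effective divisors $\Delta=D+\frac1m\dv f$. Cover $X$ by finitely many affine open sets. Each of them, say $U$, is open in a normal projective variety $Y$. By Lemma \ref{lem:lift}, $\Delta$ agrees on $U$ with the effective divisor $D_Y+\frac1m\dv_Yf$. The degree of the latter in a fixed projective embedding is independent of $f$ and $m$. It bounds the coefficients and, if $K$ is algebraically closed, the multiplicities at smooth closed points.
\end{proof}

\section{The Frobenius comparison}\label{s:frob}

Here we prove Proposition \ref{prop:frob}. We begin with two observations.

First, let $H$ be a base point free Cartier divisor, $j\geq0$ an integer, and $B$ a $\Z$-divisor. Then
\begin{equation}\label{eq:twist}
\lim_{q\to\infty}\frac{h^0(qB+jH)}{q^n/n!}=\vol(B).
\end{equation}
Indeed, we may take $H$ effective. Then $qB\leq qB+jH\leq q(B+\epsilon H)$ for $q\geq j/\epsilon$, and we conclude by continuity of the volume.

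Second, let $U$ be the regular locus of $X$. Its complement has codimension at least $2$, so $H^0(B)$ can be computed on $U$. Let $\alpha:\mathcal E\to\mathcal E'$ be a map of vector bundles on $U$ that is an isomorphism at the generic point of $\Gamma$. Then $\alpha$ is injective, and so is
\begin{equation}\label{eq:inj}
H^0\bigl(U,\mathcal E(\Gamma)\bigr)/H^0(U,\mathcal E)\longrightarrow H^0\bigl(U,\mathcal E'(\Gamma)\bigr)/H^0(U,\mathcal E').
\end{equation}
This is because a section of $\mathcal E(\Gamma)$ lies in $\mathcal E$ as soon as it does so at the generic point of $\Gamma$.

\subsection*{Positive characteristic}
Let $\operatorname{char}K=p$. The variety $X$, the divisor $H$, the prime divisor $\Gamma$ and the components of $L$ are defined over a finitely generated subfield of $K$. The model of $X$ over this subfield is normal by flat descent. The divisorial sheaves involved, the dualizing sheaf $\omega_X=\cO_X(K_X)$, and cohomology commute with the field extension. So we may assume that $K$ is finitely generated, and then $[K:K^p]=p^d$ is finite.

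For $q=p^e$, let $\Fr$ denote the $e$th iterate of the absolute Frobenius. It is a finite morphism, and by Kunz's theorem $\Fr_*\cO_U$ is locally free of rank $q^{n+d}$. For $\Z$-divisors $B$ and $B'$, the projection formula gives
\begin{equation}\label{eq:dim}
\dim_KH^0\bigl(U,\Fr_*\cO_U(B')\otimes\cO_U(B)\bigr)=q^d\,h^0(qB+B').
\end{equation}
We also use Mumford's theorem \cite[Thm.~1.8.5]{Laz}, whose proof is valid over any field: if $A$ is ample and base point free, and $\mathcal F$ is a coherent sheaf with $H^i(\mathcal F(-iA))=0$ for all $i>0$, then $\mathcal F$ is globally generated.

\smallskip
\emph{Proof of} i). Let $\rho:X\to Z$ be the birational contraction defined by $H$. Then $Z$ is normal and $H\sim\rho^*A$ with $A$ ample and base point free. Since $H^{n-1}\cdot\Gamma>0$, the map $\rho$ is an isomorphism at the generic point of $\Gamma$. Fix $j\geq0$ such that $H^i(Z,\cO_Z(tA))=0$ for all $i>0$ and all integers $t\geq j$. For $1\leq i\leq n$,
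$$
H^i\bigl(Z,\Fr_*\cO_Z((qn+j)A)\otimes\cO_Z(-iA)\bigr)=H^i\bigl(Z,\cO_Z((q(n-i)+j)A)\bigr)=0 .
$$
So $\Fr_*\cO_Z((qn+j)A)$ is globally generated. Choose sections that form a basis at the generic point of $\rho(\Gamma)$ and pull them back to $X$. They define a map
$$
\cO_U^{\oplus q^{n+d}}\longrightarrow\Fr_*\cO_U\bigl((qn+j)H\bigr)
$$
that is an isomorphism at the generic point of $\Gamma$. Twist it by $L$ and apply \eqref{eq:inj} and \eqref{eq:dim}. After cancelling $q^d$ we get
$$
q^n\,\partial_\Gamma h^0(L)\leq h^0\bigl(q(L+nH+\Gamma)+jH\bigr)-h^0\bigl(q(L+nH)+jH\bigr).
$$
Now let $q\to\infty$ and use \eqref{eq:twist}.

\smallskip
\emph{Proof of} ii). Duality for the finite morphism $\Fr$ gives $(\Fr_*\cO_U)^\vee\simeq\Fr_*\omega_U\otimes\omega_U^{-1}$. Hence
$$
(\Fr_*\cO_U)^\vee\otimes\cO_U(bH)\ \simeq\ \Fr_*\bigl(\omega_U(q(n+1)H)\bigr)\otimes\cO_U(b_0H-K_X).
$$
For $q\gg0$, Serre vanishing gives $H^i\bigl(X,\omega_X(q(n+1-i)H)\bigr)=0$ for $1\leq i\leq n$. So $\Fr_*\bigl(\omega_X(q(n+1)H)\bigr)$ is globally generated, and therefore so is the displayed bundle. Choose sections that form a basis at the generic point of $\Gamma$. They define a map
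$$
\Fr_*\cO_U\longrightarrow\cO_U(bH)^{\oplus q^{n+d}}
$$
that is an isomorphism there. Twisting by $L$ and applying \eqref{eq:inj} and \eqref{eq:dim}, we obtain
$$
h^0\bigl(q(L+\Gamma)\bigr)-h^0(qL)\leq q^n\,\partial_\Gamma h^0(L+bH).
$$
Letting $q\to\infty$ proves ii). The injectivity of the same map also shows that
\begin{equation}\label{eq:abs}
\vol(B)\leq n!\,h^0(B+bH)\qquad\text{for every $\Z$-divisor }B.
\end{equation}

\subsection*{Characteristic zero}
Now $X$ is smooth and projective over an algebraically closed field. Fix a very ample $H'$ such that $H'-K_X$ is base point free. Spread out $X$, $H$, $H'$, $L$ and $\Gamma$ over $T=\operatorname{Spec}R$, where $R\subset K$ is a finitely generated $\Z$-algebra. After shrinking $T$, the family is smooth and projective, and the geometric fibres of $X$ and $\Gamma$ are integral. We may also assume that the hypotheses on $H$ and $H'$ hold on every geometric fibre. For a closed point $s\in T$, the subscript $s$ denotes the geometric fibre, which has positive characteristic.

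Let $B$ be an integral combination of $L$, $\Gamma$ and $H$, and let $\epsilon>0$. We claim that
$$
h^0(B_s)=h^0(B)\qquad\text{and}\qquad\vol(B)\leq\vol(B_s)\leq\vol(B)+\epsilon
$$
for all closed points $s$ in a dense open subset of $T$. The equality and the first inequality follow from semicontinuity. For the last inequality, use \eqref{eq:twist} to choose an integer $k>0$ with
$$
n!\,k^{-n}h^0\bigl(kB+(n+2)H'\bigr)\leq\vol(B)+\epsilon .
$$
On a dense open subset of $T$ this single value of $h^0$ is unchanged on the fibres. Apply \eqref{eq:abs} on $X_s$ to $kB_s$ and $H'_s$, with $b_0=1$. This proves the claim.

Each inequality of Proposition \ref{prop:frob} involves two values of $h^0$ and two volumes, and it holds on every $X_s$. By the claim it holds on $X$ up to an error of at most $\epsilon$. Letting $\epsilon\to0$ completes the proof.
\qed

\section{Integral closures of powers}\label{s:local}

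It remains to prove the local inequality used in Theorem D.iii). For $m=1$ it is contained in \cite{MQS1}. For general $m$ we include a proof for lack of a reference.

\begin{lem}\label{lem:local}
Let $R$ be the local ring of a closed point on a normal variety of dimension $n$ over an infinite field, and let $I\subset R$ be an ideal primary to the maximal ideal. Then for every integer $m\geq1$,
$$
\operatorname{length}\bigl(R/\overline{I^m}\bigr)\leq\binom{m+n-1}{n}\,e(I).
$$
\end{lem}

\begin{proof}
Neither side changes if we replace $I$ by a reduction $(z_1,\dots,z_n)$ and $R$ by its completion, which is again a domain. Let $k\subset R$ be a coefficient field. Then $R$ is finite of rank $e=e(I)$ over $S=k[[z_1,\dots,z_n]]$. Choose $0\neq h\in S$ such that $R[1/h]$ is free over $S[1/h]$, and $y\in k^n$ such that $h(ty)\neq0$ in $k[[t]]$. Put
$$
S'=S[[t]],\qquad R'=R[[t]]=R\otimes_SS',\qquad\mathfrak p=(z_1-ty_1,\dots,z_n-ty_n)\subset S' .
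$$
The ideal $\mathfrak p$ is prime, its powers are primary, and $S'/\mathfrak p^m$ is free over $k[[t]]$ of rank $N=\binom{m+n-1}{n}$. Since $h\notin\mathfrak p$, the module $R'_{\mathfrak p}$ is free of rank $e$ over $S'_{\mathfrak p}$.

Let $\mathfrak q=R'\cap\mathfrak p^mR'_{\mathfrak p}$. Then $R'/\mathfrak q$ is a finite torsion free $k[[t]]$-module of rank $eN$. Hence the ideal $J=\{f|_{t=0}:f\in\mathfrak q\}$ has colength $eN$ in $R$. It is enough to show that $J\subset\overline{I^m}$.

Let $f\in\mathfrak q$. The characteristic polynomial of multiplication by $f$ on $R'_{\mathfrak p}$ gives an equation
$$
f^e+\sigma_1f^{e-1}+\dots+\sigma_e=0\qquad\text{with }\sigma_j\in\mathfrak p^{mj}S'_{\mathfrak p}.
$$
As $f$ is integral over the normal domain $S'$, we also have $\sigma_j\in S'$. Thus $\sigma_j\in\mathfrak p^{mj}$. Setting $t=0$ gives an equation of integral dependence of $f|_{t=0}$ over $I^m$.
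\end{proof}

\end{document}
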